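\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[The mean square of the double zeta-function]{The true order of the error term in the mean square of the double zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a mean square formula with a power-saving error term for the Euler double zeta-function $\zeta_2(s_0,\sigma+it)$, for every fixed $s_0\in\mathbb{C}$ and $\sigma\in\mathbb{R}$, and we determine the exact order of the error term in mean square. Both results hold in every depth. We also prove a conjecture of Ikeda, Matsuoka and Nagata on the case when the two variables move together.
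\end{abstract}

\maketitle

\section{Introduction and the statement of results}

Throughout, $s=\sigma+it$ and $s_0=\sigma_0+it_0$ are complex numbers, $\ve>0$ is arbitrarily small, $\gamma$ is Euler's constant, and $\chi(s)=\zeta(s)/\zeta(1-s)$.

The Euler--Zagier multiple zeta-function is the meromorphic continuation (see \cite{AET}) of
\[
\zeta_r(s_1,\dots,s_r)=\sum_{1\le n_1<\dots<n_r}n_1^{-s_1}\cdots n_r^{-s_r}.
\]
Matsumoto and Tsumura \cite{MT} began the study of the mean square of $\zeta_2(s_0,s)$ with respect to $t$. Put
\begin{equation}\label{rho2}
\rho=\min(\sigma,\sigma_0+\sigma-1),\qquad
\kappa=\begin{cases}1&(s_0=1)\\0&(s_0\ne1),\end{cases}
\end{equation}
and $\zeta_2^{[2]}(s_0,z)=\sum_n|\sum_{m<n}m^{-s_0}|^2n^{-z}$. In a part of the region $\rho>1/2$ they proved
\begin{equation}\label{old}
\int_2^T|\zeta_2(s_0,s)|^2dt\sim\zeta_2^{[2]}(s_0,2\sigma)T,
\end{equation}
provided that the path meets no pole. The error term in their main theorem is $O(T^{2-2\rho}(\log T)^{c}+T^{1/2})$ with $c\le3$. Ikeda, Matsuoka and Nagata \cite{IMN} covered all of $\rho>1/2$. Their error term is $O(T^{2-2\rho}(\log T)^{2\kappa})$ for $\rho<1$, $O((\log T)^{2+2\kappa})$ for $\rho=1$, and $O(1)$ for $\rho>1$. They also found the leading term on the boundary $\rho=1/2$, where Onozuka \cite{On} has recently obtained formulas with error $o(T)$. Other mean square formulas in the critical region appear in \cite{KM,IKM,BMT}; the first and the last of these papers average over the first variable.

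Our aim is to find the complete main term, and the true size of what remains, with no restriction on $s_0$, $\sigma$ or the depth.

Call a Dirichlet series $F(s)=\sum a(n)n^{-s}$ \emph{admissible} if there is a non-empty expansion
\begin{equation}\label{exp}
a(n)\sim\sum_j c_jn^{-\alpha_j}(\log n)^{k_j}
\end{equation}
with $c_j\neq0$ and distinct pairs $(\alpha_j,k_j)\in\mathbb{C}\times\mathbb{Z}_{\ge0}$. This means that for each real $B$ only finitely many terms have $\Re\alpha_j\le B$, and their sum is $a(n)+O(n^{-B})$. Then $F$ and $F^{[2]}(z)=\sum|a(n)|^2n^{-z}$ continue meromorphically to $\mathbb{C}$. For $F(s)=\zeta_2(s_0,s)$ the Euler--Maclaurin formula gives
\begin{equation}\label{EM}
a(n)\sim\zeta(s_0)+\frac{n^{1-s_0}}{1-s_0}-\frac{n^{-s_0}}2
-\sum_{l\ge1}\frac{B_{2l}}{(2l)!}\,\frac{s_0(s_0+1)\cdots(s_0+2l-2)}{n^{s_0+2l-1}},
\end{equation}
where the first two terms become $\log n+\gamma$ if $s_0=1$.

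More generally, $\zeta_r(s_1,\dots,s_{r-1},s)$ is admissible for all fixed $s_1,\dots,s_{r-1}$. Indeed, its coefficients arise from the constant sequence $1$ by operations $a(n)\mapsto\sum_{m<n}a(m)m^{-s_j}$. These preserve the existence of an expansion, by the Euler--Maclaurin formula. The expansion is not empty, since otherwise repeated differencing would show that the constant sequence decays rapidly.

Fix an admissible $F$ and $\sigma\in\mathbb{R}$. Put
\[
u_j=\sigma+\alpha_j,\qquad \rho=\min_j\Re u_j,\qquad \kappa=\max\{k_j:\Re u_j=\rho\}.
\]
For $\zeta_2(s_0,s)$ this agrees with \eqref{rho2}, because $\zeta(s_0)\ne0$ for $\sigma_0\ge1$. Let $J=\{j:\Re u_j\le|\rho|+5\}$, and for a function $f(u,v)$ write
\[
\D f=\sum_{j,l\in J}c_j\overline{c_l}\,\bigl((-\partial_u)^{k_j}(-\partial_v)^{k_l}f\bigr)(u_j,\overline{u_l}).
\]
The main term will be the integral of
\[
\mathcal M(t)=F^{[2]}(2\sigma)+\D G(t),\qquad G(t)=\zeta(2-u-v)\chi(u+it)\chi(v-it).
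\]
Here $F^{[2]}(2\sigma)-\D\zeta(u+v)$ is an absolutely convergent series, and $\zeta(u+v)+G(t)$ is regular at $u+v=1$. So any poles of the two terms of $\mathcal M(t)$ cancel, and at such a point we take the limit in $\sigma$, keeping $J$ fixed. For a fixed $T_0\ge2+\max_{j\in J}|\Im\alpha_j|$, define $E(T)$ by
\[
\int_{T_0}^T|F(\sigma+it)|^2dt=\int_{T_0}^T\mathcal M(t)\,dt+E(T).
\]
Implied constants may depend on $F$, $\sigma$, $T_0$ and $\ve$.

\begin{theorem}\label{T1}
For every admissible $F$ and every $\sigma\in\mathbb{R}$, we have $E(T)=O(T^{\vartheta(\rho)+\ve})$, where
\[
\vartheta(\rho)=\begin{cases}
0&(\rho\ge1)\\
\frac{27}{41}(1-\rho)&(\frac12\le\rho\le1)\\
1-\frac{55}{41}\rho&(0\le\rho\le\frac12)\\
1-2\rho&(\rho\le0).
\end{cases}
\]
\end{theorem}

Stirling's formula gives $\chi(u+it)\chi(v-it)=(t/2\pi)^{1-u-v}(1+O(1/t))$. Hence, for example, if $s_0\ne1$ and $1/2<\rho<1$, then
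\begin{align*}
\int_{T_0}^T|\zeta_2(s_0,s)|^2dt={}&\zeta_2^{[2]}(s_0,2\sigma)T+|\zeta(s_0)|^2I(2\sigma)+\frac{I(2\sigma_0+2\sigma-2)}{|1-s_0|^2}\\
&+2\Re\left(\frac{\overline{\zeta(s_0)}}{1-s_0}I(s_0+2\sigma-1)\right)+O\left(T^{\frac{27}{41}(1-\rho)+\ve}\right),
\end{align*}
where $I(w)=\zeta(2-w)\int_1^T(t/2\pi)^{1-w}dt$. Thus the earlier error terms in \eqref{old} contain further main terms, and once these are extracted the exponent drops by a factor of more than three. On the whole boundary $\rho=1/2$ the error $o(T)$ is replaced by $O(T^{27/82+\ve})$.

Our principal result gives the exact order of $E(T)$ in mean square.

\begin{theorem}\label{T2}
For every admissible $F$, every $\sigma\in\mathbb{R}$ and all sufficiently large $X$, we have
\[
\left(\frac1X\int_X^{2X}E(T)^2dT\right)^{1/2}\asymp\Psi(X):=
\begin{cases}
1&(\rho>\frac34)\\
(\log X)^{2\kappa+1/2}&(\rho=\frac34)\\
X^{3/4-\rho}(\log X)^{2\kappa}&(\frac14<\rho<\frac34)\\
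X^{1/2}(\log X)^{2\kappa+1/2}&(\rho=\frac14)\\
X^{1-2\rho}(\log X)^{2\kappa}&(\rho<\frac14).
\end{cases}
\]
\end{theorem}

Finally we let $s_0$ move. It was asked in \cite{MT} whether $\sigma_0+\sigma=3/2$ or $\sigma_0+\sigma=1$ should be regarded as the critical line. The former is critical when $s_0$ is fixed. The next theorem shows that the latter is critical when $s_0$ moves at any positive speed. For $\lambda=1$, the asymptotic formula in the region $\sigma>1/2$, $\sigma_0+\sigma>1$ was conjectured in the introduction of \cite{IMN}, and proved there when $\sigma_0+\sigma>3/2$ or $\sigma_0=\sigma$.

\begin{theorem}\label{T3}
Let $\lambda>0$ and $\sigma_0,\sigma\in\mathbb{R}$. Then
\[
\lim_{T\to\infty}\frac1T\int_2^T|\zeta_2(\sigma_0+i\lambda t,\sigma+it)|^2dt
=\sum_{\nu}\Biggl(\sum_{\substack{m<n\\ m^\lambda n=\nu}}\frac1{m^{\sigma_0}n^{\sigma}}\Biggr)^2,
\]
where $\nu$ runs over the distinct values of $m^\lambda n$. The common value is finite if and only if $\sigma>1/2$ and $\sigma_0+\sigma>1$.
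\end{theorem}

\begin{remark}
By Theorem \ref{T2}, the exponent $\vartheta(\rho)$ is best possible for $\rho\le0$ and $\rho\ge1$. (For $r=2$ and $\rho\ge1$, the pointwise bounds of \cite{IMN} are more precise than $T^\ve$.) For $0<\rho<1$ one expects $E(T)\ll T^\ve\Psi(T)$ for every $T$, and we do not prove this. By Remark \ref{transfer} it would imply the classical conjecture $E_\zeta(T)\ll T^{1/4+\ve}$, where
\[
E_\zeta(T)=\int_0^T|\zeta(\tfrac12+it)|^2dt-T\log\frac T{2\pi}-(2\gamma-1)T.
\]
\end{remark}

The model for Theorems \ref{T1} and \ref{T2} is the theory of $\zeta(s)$ itself, for which we claim nothing new. It is due to Atkinson \cite{Atk} and Heath-Brown \cite{HB} on the critical line, and to Matsumoto and Meurman \cite{MM}, Ivi\'c and Matsumoto \cite{IM}, Lau \cite{Lau} and others for $1/2<\sigma<1$. The expansion of $\zeta_2$ in shifts of $\zeta$ comes from the method of \cite{AET}, and was combined in \cite{On} with Ingham's formula \cite{Ing} for the mean of $\zeta(u+it)\zeta(v-it)$. We need an explicit formula for that mean for \emph{all} complex $u,v$. We obtain it from a smoothed form of Atkinson's dissection (compare \cite[Chapter 4]{Mot}), carried out in the region of absolute convergence and extended by the three circles theorem.

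This formula is proved in Section \ref{S2}. Theorems \ref{T1} and \ref{T2} are deduced from it in Sections \ref{S3} and \ref{S4}. In Section \ref{S5} we approximate $\zeta_2$ when both variables move, and in Section \ref{S6} we prove Theorem \ref{T3}.

\section{The first approximation theorem}\label{S2}

We call a quantity \emph{negligible} if it is $O_A(T^{-A})$ for every $A$. Estimates involving $(u,v)$ are uniform on bounded sets, $T$ being large in terms of the set. We write
\begin{gather*}
w=u+v,\qquad Z(t)=\zeta(u+it)\zeta(v-it),\\
d_z(n)=\sum_{h\mid n}h^z,\qquad \xi(y)=\log(1+1/y).
\end{gather*}

Fix a smooth even function $\psi$ with $0\le\psi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Fix also a smooth real function $V$, supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$. Put
\[
\phi(x)=\frac1{2\pi}\int_{\mathbb{R}}\psi(\eta)e^{i\eta x}d\eta,\qquad K(x)=\mathbf 1_{x>0}-\int_{-\infty}^x\phi(y)\,dy.
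\]
Both functions decay rapidly, and $K$ has Fourier transform $(1-\psi(\eta))/(i\eta)$. For $1\le Y\le T^{1/2}$ and $y>0$ let
\[
g(y)=y^{-u}(1+y)^{-v}\psi(Y\xi(y))e^{iT\xi(y)}.
\]
This vanishes for $y\le Y/2$, and we extend it by zero to $\mathbb{R}$. Define
\begin{align*}
H_Y(T)&=\int_{T/2}^{3T/2}K\left(\frac{T-t}Y\right)Z(t)\,dt,\\
\Lambda_Y(u,v;T)&=\sum_{n\ge1}d_{1-w}(n)\int_0^\infty\frac{g(y)}{i\xi(y)}V\left(\frac{2\pi ny(y+1)}T\right)e^{2\pi iny}dy,\\
L_Y(T)&=\Lambda_Y(u,v;T)+\overline{\Lambda_Y(\bar v,\bar u;T)}.
\end{align*}
Only $n\ll T/Y^2$ contribute, and $L_Y$ is entire in $(u,v)$.

\begin{theorem}\label{A1}
For $u,v\in\mathbb{C}$, uniformly in $1\le Y\le T^{1/2}$, we have
\[
Z(T)=\zeta(w)+G(T)+\frac{\partial}{\partial T}\bigl(H_Y(T)+L_Y(T)\bigr)+O_A(T^{-A}).
\]
\end{theorem}

The following lemma removes the need for any analytic continuation term by term.

\begin{lemma}\label{prop}
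Let $R_T$ be holomorphic and $O(T^C)$ on a connected open set $\Omega\subset\mathbb{C}^2$. If $R_T$ is uniformly negligible on some ball, then it is uniformly negligible on each compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Suppose that the ball $B(p,3r)$ lies in $\Omega$. The three circles theorem, applied on the complex lines through $p$, gives
\[
\sup_{B(p,2r)}|R_T|\le\Bigl(\sup_{B(p,r)}|R_T|\Bigr)^{c}\Bigl(\sup_\Omega|R_T|\Bigr)^{1-c},\qquad c=\frac{\log(3/2)}{\log 3}.
\]
A compact set is covered by finitely many finite chains of such balls starting in the given ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A1}]
On any fixed ball, $Z(T)$, $\zeta(w)+G(T)$ and $\partial_T(H_Y+L_Y)$ are holomorphic in $(u,v)$ and bounded by a power of $T$. By Lemma \ref{prop} we may therefore assume $\Re u,\Re v>2$. Then $Z$ is bounded on $\mathbb{R}$, and up to a negligible error
\begin{align*}
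Z(T)-\partial_TH_Y(T)&=\frac1Y\int_{\mathbb{R}}\phi\left(\frac{T-t}Y\right)Z(t)\,dt\\
&=\sum_{m,n\ge1}\frac{(n/m)^{iT}}{m^un^v}\psi\left(Y\log\frac nm\right)
=\zeta(w)+\Sigma(u,v)+\overline{\Sigma(\bar v,\bar u)},
\end{align*}
where $\Sigma(u,v)=\sum_{h\ge1}h^{-w}\sum_mg(m/h)$ collects the terms with $n=m+h$. Poisson summation in $m$ gives
\begin{equation}\label{poisson}
\Sigma(u,v)=\zeta(w-1)\int_0^\infty g(y)\,dy+\sum_{n\ne0}d_{1-w}(|n|)\int_0^\infty g(y)e^{2\pi iny}dy.
\end{equation}

First consider $n\ne0$. The phase $\Phi(y)=T\xi(y)+2\pi ny$ satisfies
\[
\Phi'(y)=2\pi n-\frac{T}{y(y+1)},\qquad \Phi^{(j)}(y)\ll Ty^{-j-1}\quad(j\ge2).
\]
Unless $2\pi ny(y+1)/T\in(1/2,2)$, we have $|\Phi'(y)|\gg|n|+T/y^2$ for $y\ge1/2$. Each differentiation of the amplitude or of the cut-off functions saves a factor $y$. In this range each integration by parts therefore saves a factor $|n|y+T/y\ge(|n|T)^{1/2}$. It follows that the factor $V(2\pi ny(y+1)/T)$ may be inserted in \eqref{poisson} with negligible total error. For the same reason the terms of $\partial_T\Lambda_Y$ in which $V$ is differentiated are negligible. Hence the sum over $n\ne0$ equals $\partial_T\Lambda_Y(u,v;T)$ up to a negligible error.

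Next put $a=u+iT$ and $b=v-iT$. We claim that, whenever $\Re w>3/2$,
\begin{equation}\label{beta}
\int_0^\infty g(y)\,dy=\frac{\Gamma(w-1)\Gamma(1-a)}{\Gamma(b)}+O_A(T^{-A}).
\end{equation}
If also $\Re u<1/2$, the quotient is the beta integral $\int_0^\infty y^{-a}(1+y)^{-b}dy$. It differs from the left-hand side by
\[
\int_0^\infty\bigl(2\sinh(\xi/2)\bigr)^{w-2}e^{(u-v)\xi/2}\bigl(1-\psi(Y\xi)\bigr)e^{iT\xi}d\xi.
\]
This is negligible, since each integration by parts saves $T/Y$. Lemma \ref{prop} now gives \eqref{beta} in general.

Finally, the reflection formula and the functional equation show that
\[
\zeta(w-1)\Gamma(w-1)\left(\frac{\Gamma(1-a)}{\Gamma(b)}+\frac{\Gamma(1-b)}{\Gamma(a)}\right)
=\frac{G(T)\cos\frac{\pi(a-b)}2}{\cos\frac{\pi(a-b)}2-\cos\frac{\pi w}2},
\]
which is $G(T)(1+O(e^{-\pi T}))$. The theorem follows.
\end{proof}

To evaluate $\Lambda_Y$, define $y_n>0$ by $y_n(y_n+1)=T/(2\pi n)$, and put
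\[
f_n(T)=T\xi(y_n)+2\pi ny_n-\frac\pi4,\qquad q(y)=\frac{\sqrt{2\pi}\,y(y+1)}{\xi(y)\sqrt{2y+1}}.
\]
For $n\ll T$ we have $y_n\asymp(T/n)^{1/2}$ and $q(y_n)\asymp y_n^{5/2}$. Since $\Phi'(y_n)=0$,
\begin{equation}\label{der}
\frac{\partial f_n}{\partial n}=2\pi y_n,\qquad
\frac{\partial f_n}{\partial T}=\xi(y_n)=2\operatorname{arsinh}\sqrt{\frac{\pi n}{2T}}.
\end{equation}

\begin{lemma}\label{sp}
Uniformly in $1\le Y\le T^{1/2}$, we have
\begin{align*}
\Lambda_Y(u,v;T)={}&T^{-1/2}\sum_{n\ge1}\frac{d_{1-w}(n)\,q(y_n)}{y_n^u(1+y_n)^v}\,\psi(Y\xi(y_n))\,e^{if_n(T)}\\
&+O\left(T^{\max(0,1-\Re w)-1/4}\right).
\end{align*}
\end{lemma}

\begin{proof}
Substitute $y=y_nx$ in the $n$th integral, so that $1/4\le x\le4$. The phase becomes $T/y_n$ times a function of $x$ whose derivatives are bounded and whose second derivative is $\gg1$. The amplitude and its derivatives in $x$ are $O(y_n^{1-\Re w})$. Since $\Phi''(y)=T(2y+1)/(y(y+1))^2$, the stationary phase formula \cite[Theorem 7.7.5]{Hor} gives the stated term with an error $O(y_n^{2-\Re w}(T/y_n)^{-3/2})$. The total error is
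\[
\ll T^{-3/2}\sum_{n\ll T}|d_{1-w}(n)|\left(\frac Tn\right)^{(7-2\Re w)/4}
\ll T^{\max(0,1-\Re w)-1/4}\sum_{n\ge1}\frac{d_0(n)}{n^{5/4}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

Write $F=F_0+F_1$, where
\[
F_0(s)=\sum_{j\in J}c_j(-1)^{k_j}\zeta^{(k_j)}(s+\alpha_j).
\]
Then $|F_0(\sigma+it)|^2=\D Z(t)$. Let $a_0(n)$ and $a_1(n)$ be the Dirichlet coefficients of $F_0$ and $F_1$, so that $a_1(n)\ll n^{\sigma-|\rho|-5}$. Put $\ell=|\rho|+5/2$.

\begin{lemma}\label{red}
We have
\[
E(T)=\D H_1(T)+\D L_1(T)+O\left(1+\int_0^\ell|F_0(\sigma+x+iT)|\,dx\right).
\]
\end{lemma}

\begin{proof}
Apply $\D$ to Theorem \ref{A1} with $Y=1$, using Cauchy's estimates for the error term, and integrate. This gives
\[
\int_{T_0}^T|F_0(\sigma+it)|^2dt=\int_{T_0}^T\D\bigl(\zeta(w)+G(t)\bigr)dt+\D H_1(T)+\D L_1(T)+O(1).
\]
On the line $\Re z=\sigma$ we have $F_0(z)\overline{F_1(z)}=F_0(z)\sum\overline{a_1(n)}n^{z-2\sigma}$, and the last series is bounded for $\Re z\le\sigma+\ell$. Move the path to $\Re z=\sigma+\ell$. The horizontal segments contribute the error term of the lemma. On the new path the product is a double series in $(n/m)^{it}$ with coefficients $O((mn)^{-9/4})$. Since $1/|\log(n/m)|\ll n$ for $m\neq n$, termwise integration gives $T\sum a_0(n)\overline{a_1(n)}n^{-2\sigma}+O(1)$. In the same way the integral of $|F_1|^2$ is $T\sum|a_1(n)|^2n^{-2\sigma}+O(1)$. The diagonal terms arising from $2\Re(F_0\overline{F_1})+|F_1|^2$ add up to $T(F^{[2]}(2\sigma)-\D\zeta(w))$, as required.
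\end{proof}

\begin{lemma}\label{point}
Let $x=\min(\Re u,\Re v)$. Then $L_1(T)\ll T^{\vartheta(x)+\ve}$. If $x\ge1/2$, then $L_1(T)\ll T^{\vartheta(\Re w/2)+\ve}$.
\end{lemma}

\begin{proof}
Divide the sum in Lemma \ref{sp} into blocks $N\le n<2N$, where $N\ll T/Y^2$. By partial summation a block contributes
\begin{equation}\label{block}
\ll T^{-1/2}\left(\frac TN\right)^{(5-2\Re w)/4}\max_{N'\le2N}\Biggl|\sum_{N\le n<N'}d_{1-w}(n)e^{if_n(T)}\Biggr|.
\end{equation}

First suppose that $|\Re w-1|\ge1$, and take $Y=1$. Write $n=hk$. By \eqref{der}, $|\partial_k^2f_{hk}|\asymp h^2T^{1/2}N^{-3/2}$. The second derivative test \cite[Theorem 5.9]{Tit} shows that the sum of $e^{if_{hk}}$ over $k$ is $O((TN)^{1/4})$ for each $h\le2N$. If $\Re w\le0$, use also $d_{1-w}(n)=n^{1-w}d_{w-1}(n)$ and partial summation. We find that \eqref{block} is
\[
\ll(T/N)^{1-\Re w/2}N^{\max(0,1-\Re w)}\log T,
\]
and therefore
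\begin{equation}\label{anchor1}
L_1(T)\ll T^{\max(0,1-\Re w)+\ve}\qquad(|\Re w-1|\ge1).
\end{equation}

Next suppose that $\Re u=\Re v=1/2$. Let $X/2\le T\le X$ and $Y=X^{27/82}$, so that $N\ll T^{14/41}$. Write $n=hk$, fix the smaller factor $l\le\sqrt{2N}$, and sum over the larger one, removing $h^{1-w}$ by partial summation when necessary. By \eqref{der}, and since $N=o(T)$, the fifth derivative of the phase has size $\Delta=(TN)^{1/2}(N/l)^{-5}$. The fifth derivative test \cite[Theorem 5.13]{Tit} bounds the inner sum by
\[
\frac Nl\Delta^{1/30}+\left(\frac Nl\right)^{7/8}\Delta^{-1/30}
=(TN)^{1/60}\left(\frac Nl\right)^{5/6}+(TN)^{-1/60}\left(\frac Nl\right)^{25/24}.
\]
Summing over $l$, we see that \eqref{block} is $\ll T^{4/15}N^{11/60}+T^{7/30}N^{11/40}$. Hence $L_Y(T)\ll T^{27/82}$.

Heath-Brown and Huxley \cite{HH} proved that $E_\zeta(T)\ll T^{7/22+\ve}$. So the integral of $|Z|$ over an interval of length $Y$ at height $\asymp X$ is $O(Y\log X)$. Consequently $H_Y(T)$ and $H_1(T)$ are $O(Y\log X)$. By Theorem \ref{A1}, the derivative of $H_1+L_1-H_Y-L_Y$ is negligible on $[X/2,X]$. Thus $L_1(X)-L_1(X/2)\ll X^{27/82}\log X$, and dyadic summation gives
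\begin{equation}\label{anchor2}
L_1(T)\ll T^{27/82+\ve}\qquad(\Re u=\Re v=1/2).
\end{equation}

Finally we interpolate. Suppose that $L_1\ll T^{b_j+\ve}$ when $(\Re u,\Re v)=p_j\in\mathbb{R}^2$, for $j=0,1$. For $p'$ in a bounded subset of $\mathbb{R}^2$, put $(u,v)=(1-z)p_0+zp_1+ip'$, and consider
\[
L_1(T)\,T^{-(1-z)b_0-zb_1+\ve z^2}\qquad(0\le\Re z\le1,\ |\Im z|\le R).
\]
By its definition $L_1\ll T^C$, with $C$ independent of $R$. So this function is bounded on the horizontal sides if $R=R(\ve)$ is large, and it is $O(T^{2\ve})$ on the vertical sides. By the maximum principle, the exponents may be interpolated linearly between $p_0$ and $p_1$.

Hence \eqref{anchor1} and \eqref{anchor2} prove the lemma when $\Re u=\Re v$ or $\Re w\ge2$. In the remaining case we may assume $x=\Re u<\Re v<2-x$. Interpolation between $(x,x)$ and $(x,2-x)$ gives the exponent $\vartheta(x)(2-\Re w)/(2-2x)$. This is at most $\vartheta(x)$, and equals $\vartheta(\Re w/2)$ if $x\ge1/2$.
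\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
From $\zeta(1/2+it)\ll t^{27/164}$ (see \cite[Theorem 5.18]{Tit}), the functional equation and convexity, we have $\zeta(x+it)\ll t^{\vartheta(x)/2+\ve}$ locally uniformly in $x\in\mathbb{R}$. Hence
\begin{equation}\label{Hpoint}
H_1(T)\ll T^{(\vartheta(\Re u)+\vartheta(\Re v))/2+\ve},
\end{equation}
and the error term in Lemma \ref{red} is $O(T^{\vartheta(\rho)/2+\ve})$. The function $\vartheta$ is continuous and non-increasing. So \eqref{Hpoint}, Lemma \ref{point} and Cauchy's estimates on small circles give $\D H_1+\D L_1\ll T^{\vartheta(\rho)+\ve}$.
\end{proof}

\begin{remark}\label{transfer}
Let $F(s)=\zeta_2(s_0,s)$, $\rho=1/2$ and $|\sigma_0-1|\ge1/4$. Exactly one $j$ has $\Re u_j=1/2$, and all other indices $l$ have $\Re u_l\ge3/4$. By \eqref{Hpoint} and Lemma \ref{point}, every pair of indices other than $(j,j)$ contributes $O(T^{81/328+\ve})$ in Lemma \ref{red}. Therefore
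\[
E(T)=|c_j|^2E_\zeta(T+\Im u_j)+O(T^{1/4}).
\]
In this range, then, an exponent $\ge1/4$ is valid for $E$ if and only if it is valid for $E_\zeta$.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{S4}

From now on $\|f\|=(X^{-1}\int_X^{2X}|f|^2)^{1/2}$ and $\Psi=\Psi(X)$. We fix a smooth function $W\ge0$, supported in $[1,2]$ and equal to $1$ on $[5/4,7/4]$. Put
\[
\A(x)=\sum_{j\in J}c_jx^{-u_j}(\log x)^{k_j},\qquad
P(\eta)=\sum_{\Re u_j=\rho,\ k_j=\kappa}c_je^{-i\eta\Im u_j}.
\]
Then $\A^{(j)}(x)\ll x^{-\rho-j}\log^\kappa(2+x)$ for $x\ge1/2$, and
\begin{equation}\label{lead}
\A(x)=x^{-\rho}(\log x)^\kappa\bigl(P(\log x)+O(1/\log x)\bigr)\qquad(x\ge2).
\end{equation}
The exponentials in $P$ are linearly independent on every interval, and a translation does not change the moduli of their coefficients. Hence, for each fixed $c>0$,
\begin{equation}\label{P}
\int_{\eta_0}^{\eta_0+c}|P(\eta)|^2d\eta\gg1\qquad\text{uniformly in }\eta_0\in\mathbb{R}.
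\end{equation}

Since $d_{1-w}(n)y^{-u}(1+y)^{-v}=\sum_{h\mid n}h(hy)^{-u}(hy+h)^{-v}$, Lemmas \ref{sp} and \ref{red} give
\begin{equation}\label{dec}
E(T)=\mathcal H(T)+2\Re S(T)+\mathcal R(T),
\end{equation}
where
\begin{align*}
\mathcal H(T)&=\int_{T/2}^{3T/2}K(T-t)|F_0(\sigma+it)|^2dt,\qquad S(T)=\sum_{n\ge1}b_n(T)e^{if_n(T)},\\
b_n(T)&=T^{-1/2}q(y_n)\psi(\xi(y_n))\sum_{h\mid n}h\,\A(hy_n)\overline{\A(hy_n+h)},\\
\mathcal R(T)&\ll1+T^{3/4-2\rho+\ve}+\int_0^\ell|F_0(\sigma+x+iT)|\,dx.
\end{align*}
If $b_n(T)\ne0$, then $y_n\ge1/2$, and so $n\le T/4$. For $X/2\le T\le3X$ we may therefore assume $n\le X$, and we have $b_n^{(j)}(T)\ll_jX^{-j}\beta_n$, where
\[
\beta_n=n^{-1/2}\left(\frac Xn\right)^{3/4-\rho}\sum_{h\mid n}h^{1-2\rho}\log^{2\kappa}\left(2+h\sqrt{X/n}\right).
\]

\begin{lemma}\label{size}
We have $\sum_{n\le X}\beta_n^2\ll\Psi^2$. If $\rho\le3/4$, $0<\delta<1$ and $X\ge X_0(\delta)$, then
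\[
\sum_{n\le\delta X}\beta_n^2\gg\delta^{C_0}\Psi^2,\qquad C_0=\max(0,1/2-2\rho),
\]
with an implied constant independent of $\delta$.
\end{lemma}

\begin{proof}
For $n\le X$ we have
\[
\beta_n\ll\begin{cases}
n^{-1/2}(n/X)^{\rho-3/4}d_{-1/4}(n)\log^{2\kappa}(2X/n)&(\rho\ge\frac34)\\
X^{3/4-\rho}n^{|\rho-1/2|-3/4}d_0(n)\log^{2\kappa}X&(\frac14<\rho<\frac34)\\
X^{1-2\rho}n^{-1/2}(n/X)^{1/4-\rho}d_{-1/4}(n)\log^{2\kappa}X&(\rho\le\frac14).
\end{cases}
\]
The upper bound follows from $\sum_{n\le N}d_{-1/4}(n)^2\ll N$. For the lower bound, retain only the terms with $h=1$ and $n\le\sqrt X$ if $\rho=3/4$, the term $n=1$ if $1/4<\rho<3/4$, and the terms with $h=n$ if $\rho\le1/4$.
\end{proof}

\begin{lemma}\label{orth}
Let $b$ be smooth and supported in $[X/2,3X]$, with $b^{(j)}\ll_jX^{-j}$. Then for $1\le m,n\le X$ and every $A$,
\[
\frac1X\int b(T)e^{i(f_m(T)\pm f_n(T))}dT\ll_A\left(1+\sqrt X\,|\sqrt m\pm\sqrt n|\right)^{-A}.
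\]
\end{lemma}

\begin{proof}
Put $\Delta=|\sqrt m\pm\sqrt n|/\sqrt X$. By \eqref{der} and the mean value theorem, the first derivative of the phase has size $\asymp\Delta$, and the derivative of order $j+1$ is $O(\Delta X^{-j})$. Thus each integration by parts saves a factor $\Delta X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We begin with the upper bound. The fourth moment estimates in \cite[Chapter VII]{Tit}, Cauchy's formula and the functional equation give, for fixed $x$ and $k$,
\[
\frac1X\int_{X/4}^{4X}|\zeta^{(k)}(x+it)|^4dt\ll
\begin{cases}1&(x>\frac12)\\ X^\ve&(x=\frac12)\\ X^{2-4x}(\log X)^{4k}&(x<\frac12).\end{cases}
\]
Since $K$ is integrable, it follows that
\[
\|\mathcal H\|^2\ll\frac1X\int_{X/2}^{3X}|F_0(\sigma+it)|^4dt\ll\Psi^2.
\]
Similarly, the second moment estimates give $\|\mathcal R\|\ll1$ for $\rho>1/2$, and $\|\mathcal R\|\ll X^{1/2-\rho+\ve}+X^{3/4-2\rho+\ve}$ otherwise. Hence $\|\mathcal R\|\ll\Psi$ in all cases, and
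\begin{equation}\label{Rsmall}
\|\mathcal R\|=o(\Psi)\qquad(\rho\le3/4).
\end{equation}
Majorize the indicator function of $[X,2X]$ by a smooth function. As $\sqrt X|\sqrt m-\sqrt n|\ge|m-n|/2$, Lemmas \ref{orth} and \ref{size} give
\begin{equation}\label{Supper}
\|S\|^2\ll\sum_{m,n\le X}\frac{\beta_m\beta_n}{(1+|m-n|)^2}\ll\Psi^2.
\end{equation}
By \eqref{dec}, we obtain $\|E\|\ll\Psi$.

Next we prove the lower bound for $\rho\le3/4$. Let $\delta>0$ be a small constant, and put
\[
U(T)=W(T/X)\sum_{n\le\delta X}\beta_ne^{-if_n(T)}.
\]
As in \eqref{Supper}, $\|U\|\ll\Psi$. It is therefore enough to show that
\begin{equation}\label{goal}
\Re\,\frac1X\int E(T)U(T)\,dT\gg\Psi^2.
\end{equation}
By \eqref{Rsmall}, the contribution of $\mathcal R$ is $o(\Psi^2)$.

On $[X,2X]$, the function $\mathcal H$ differs negligibly from the convolution of $K$ with $|F_0|^2\mathbf 1_{[X/2,3X]}$. The Fourier transform of this convolution is bounded by a power of $X$ and vanishes on $[-1/2,1/2]$. For small $\delta$ we have $0<f_n'(T)\le1/4$ in every term of $U$. So integration by parts gives $\widehat U(\eta)\ll_A(X|\eta|)^{-A}$ for $|\eta|\ge1/2$. By Parseval's formula, the contribution of $\mathcal H$ is negligible.

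The contribution of $\overline S$ is negligible by Lemma \ref{orth}. As for $S$, if $n\le\delta X$, $m\le X$ and $m\ne n$, then
\[
\sqrt X|\sqrt m-\sqrt n|\gg\max\bigl(|m-n|,\delta^{-1/2}\bigr).
\]
Lemma \ref{orth} with $A=2C_0+4$ therefore yields
\begin{equation}\label{diag}
\frac1X\int SU\,dT=\sum_{n\le\delta X}\frac{\beta_n}X\int W(T/X)b_n(T)\,dT+O(\delta^{C_0+1}\Psi^2).
\end{equation}
In the sum we have $y_n\gg\delta^{-1/2}$, so that $\psi(\xi(y_n))=1$. With $x=hy_n$, \eqref{lead} gives
\[
\A(x)\overline{\A(x+h)}=x^{-2\rho}(\log x)^{2\kappa}\left(|P(\log x)|^2+O\left(\frac1{\log(1/\delta)}\right)\right),
\]
uniformly in $h$ and $n$. Moreover $1/(2T)\le\partial_T\log x\le1/T$. Applying \eqref{P} for each divisor $h$, we obtain, for small $\delta$,
\[
\Re\,\frac1X\int W(T/X)b_n(T)\,dT\gg\beta_n.
\]
The constants here and in \eqref{diag} do not depend on $\delta$. By Lemma \ref{size}, the real part of the sum in \eqref{diag} is $\gg\delta^{C_0}\Psi^2$. Fixing $\delta$ small enough, we obtain \eqref{goal}.

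Finally let $\rho>3/4$, and put $a_\sigma(n)=a(n)n^{-\sigma}$. In this case $\D G(t)\to0$. Theorem \ref{T1}, applied to the admissible series $\sum_{n>N}a(n)n^{-s}$, shows that
\[
\lim_{X\to\infty}\Bigl\|F(\sigma+it)-\sum_{n\le N}a_\sigma(n)n^{-it}\Bigr\|^2=\sum_{n>N}|a_\sigma(n)|^2,
\]
which tends to $0$ as $N\to\infty$. We also have $E'(T)=|F(\sigma+iT)|^2-F^{[2]}(2\sigma)+o(1)$. Approximating $F$ by its partial sums, we deduce that for each fixed integer $p\ge2$,
\begin{equation}\label{freq}
\frac1X\int W(T/X)E'(T)\left(1+\frac1p\right)^{-iT}dT\longrightarrow C_p\int W,
\end{equation}
where $C_p=\sum_{l\ge1}a_\sigma(lp)\overline{a_\sigma(lp+l)}$. Since $a_\sigma(n)=\A(n)+O(n^{-\rho-5})$, the bound for $\A'$ gives
\[
\Re C_p\ge|a_\sigma(p)|^2-O\bigl(p^{-2\rho-1}(\log p)^{2\kappa}\bigr).
\]
By \eqref{lead}, \eqref{P} and the boundedness of $P'$, there are infinitely many $p$ with $|a_\sigma(p)|\gg p^{-\rho}(\log p)^\kappa$. So we can fix $p$ with $C_p\ne0$. Integration by parts shows that the left-hand side of \eqref{freq} is $O(\|E\|)$. Hence $\|E\|\gg1$, and the proof is complete.
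\end{proof}

\begin{remark}
For fixed $\alpha\in\mathbb{C}$ and $k\geq0$, the integrals of $T^\alpha(\log T)^k$ against the test functions in \eqref{goal} and \eqref{freq} are negligible, by integration by parts. So the lower bound in Theorem \ref{T2} persists if any finite linear combination of such terms is subtracted from $E(T)$. In this sense our main term is complete.
\end{remark}

\section{The second approximation theorem}\label{S5}

In this section and the next, $\lambda>0$ and $\sigma_0,\sigma\in\mathbb{R}$ are fixed, $s_0=\sigma_0+i\lambda t$, $s=\sigma+it$, and $X\le t\le2X$. Put
\[
D_N(t)=\sum_{m<n}m^{-s_0}n^{-s}\psi(n/N).
\]

\begin{theorem}\label{A2}
Fix $0<\eta<1$, and let $X^{1+\eta}\le N\le2X^{1+\eta}$. Then $\zeta_2(s_0,s)=D_N(t)+O_A(X^{-A})$ for every $A$.
\end{theorem}

\begin{proof}
The Mellin transform $\widetilde\psi$ of $\psi$ decays rapidly in vertical strips. Its only pole is a simple one at $0$, with residue $1$. For large $c$,
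\[
D_N(t)=\frac1{2\pi i}\int_{(c)}\zeta_2(s_0,s+z)\widetilde\psi(z)N^zdz.
\]
Let $l$ be a large fixed integer. The Euler--Maclaurin formula gives, uniformly in $n\ge1$,
\[
\sum_{m<n}m^{-s_0}=\zeta(s_0)+\sum_{j=0}^lp_j(s_0)n^{1-s_0-j}+O\bigl(X^ln^{1-\sigma_0-l}\bigr),
\]
where $p_j(s_0)\ll X^{j-1}$ are the coefficients in \eqref{EM}. Hence, for $\Re z\ge c_l:=5/2-l-\sigma_0-\sigma$,
\[
\zeta_2(s_0,s+z)=\zeta(s_0)\zeta(s+z)+\sum_{j=0}^lp_j(s_0)\zeta(s_0+s+z+j-1)+O(X^l),
\]
and the error term is holomorphic in $z$. On the line $\Re z=c_l$, the functional equation shows that this is $O_l((X+|z|)^{l+C})$, with $C$ independent of $l$.

Move the path to that line. The pole at $0$ gives $\zeta_2(s_0,s)$. The other poles have $|\Im z|\ge X$, so their residues are negligible. The new integral is $O_l(X^{l+C}N^{c_l})$, which is $O(X^{-A})$ when $l$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

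We separate the variables $m$ and $n$ by a Fourier integral. This is a standard variant of Perron's formula, which was used for pointwise bounds of $\zeta_2$ in \cite{BMT2}. Let $\omega(x)=\psi(x/2)-\psi(x)$ for $x>0$; it is supported in $[1/2,2]$. Let $M,N$ run over $1,2,4,\dots$, and put
\[
S_{M,N}(t)=\sum_{m<n}m^{-s_0}n^{-s}\omega(m/M)\omega(n/N).
\]
Then $D_{2N}-D_N=\sum_{M\le2N}S_{M,N}$.

\begin{lemma}\label{dyadic}
Fix $0<\eta<1$. For $M\le2N$ and $N\le2X^{1+\eta}$, we have
\[
\|S_{M,N}\|\ll M^{1/2-\sigma_0}N^{1/2-\sigma+3\eta}.
\]
\end{lemma}

\begin{proof}
The smooth function
\[
\varphi(y)=\mathbf 1_{y>0}\bigl(1-\psi(4Ny)\bigr)\psi\left(\frac y{2\log2N}\right)
\]
satisfies $\varphi(\log(n/m))=\mathbf 1_{m<n}$ for $n\le2N$. We can write $\varphi(y)=\int k(x)e^{ixy}dx$, where
\[
k(x)\ll_A\frac{\log2N}{1+|x|}\left(1+\frac{|x|}N\right)^{-A},\qquad \int|k(x)|\,dx\ll(\log2N)^2.
\]
Hence
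\begin{equation}\label{sep}
M^{\sigma_0-1/2}N^{\sigma-1/2}S_{M,N}(t)=\int_{\mathbb{R}}k(x)Q_1(\lambda t+x)Q_2(t-x)\,dx,
\end{equation}
where
\[
Q_1(\tau)=M^{\sigma_0-1/2}\sum_m\frac{\omega(m/M)}{m^{\sigma_0+i\tau}},\qquad
Q_2(\tau)=N^{\sigma-1/2}\sum_n\frac{\omega(n/N)}{n^{\sigma+i\tau}}.
\]

First let $N\le X^{1/2}$. The Dirichlet polynomials $Q_1^2$ and $Q_2^2$ have length $O(X)$. By the mean value theorem for Dirichlet polynomials and the divisor bound, the means of $|Q_1(\lambda t+x)|^4$ and $|Q_2(t-x)|^4$ over $[X,2X]$ are $O(N^\eta)$, uniformly in $x$. The result follows from the inequalities of Minkowski and Cauchy--Schwarz.

Now let $N>X^{1/2}$. The range $|x|>X^{1+2\eta}$ in \eqref{sep} is negligible. Mellin inversion and a shift to the critical line give
\[
Q_j(\tau)\ll\zeta^*(\tau)+\frac{N^{1/2}}{(1+|\tau|)^3},\qquad
\zeta^*(\tau)=\int_{\mathbb{R}}\frac{|\zeta(\frac12+i\tau+iy)|}{(1+|y|)^3}\,dy.
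\]
Since also $Q_j\ll N^{1/2}$, we obtain
\[
Q_1(\tau)Q_2(\tau')\ll\zeta^*(\tau)\zeta^*(\tau')+\frac N{(1+|\tau|)^3}+\frac N{(1+|\tau'|)^3}.
\]
Both $(1+|x|)(1+|\lambda t+x|)$ and $(1+|x|)(1+|t-x|)$ are $\gg X$. So the last two terms contribute $O(NX^{-1}\log X)=O(X^\eta\log X)$ to \eqref{sep}. The fourth moment of $\zeta$ gives $\int_{-R}^R\zeta^*(\tau)^4d\tau\ll R(\log R)^4$, and therefore
\[
\|\zeta^*(\lambda t+x)\zeta^*(t-x)\|\ll X^\eta(\log X)^2\qquad(|x|\le X^{1+2\eta}).
\]
Thus \eqref{sep} has norm $\ll X^\eta(\log X)^4\ll N^{3\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $c(\nu)$ be the inner sum in the theorem, and put $\mathcal C=\sum c(\nu)^2\le\infty$. We can write $D_N(t)=\sum c_N(\nu)\nu^{-it}$, where $0\le c_N(\nu)\le c(\nu)$, and $c_N(\nu)=c(\nu)$ for $N\ge2\nu$. Hence
\begin{equation}\label{CN}
\mathcal C_N:=\lim_{X\to\infty}\|D_N\|^2=\sum_\nu c_N(\nu)^2\longrightarrow\mathcal C\qquad(N\to\infty).
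\end{equation}
Put $\mu=\min(\sigma-1/2,\sigma_0+\sigma-1)$.

Suppose that $\mu>0$, and take $\eta=\min(\mu,1)/8$. Summing Lemma \ref{dyadic} over $M$, we get
\[
\|D_{2N}-D_N\|\ll N^{-\mu+4\eta}\le N^{-\mu/2}\qquad(N\le2X^{1+\eta}).
\]
By Theorem \ref{A2} it follows that, for each fixed power of two $N$,
\[
\limsup_{X\to\infty}\|\zeta_2(s_0,s)-D_N\|\ll N^{-\mu/2}.
\]
Together with \eqref{CN}, this shows that $\mathcal C<\infty$ and $\|\zeta_2(s_0,s)\|^2\to\mathcal C$. The asserted limit follows by dyadic summation.

Suppose that $\mu\le0$. Then $\mathcal C\ge\sum_{m<n}m^{-2\sigma_0}n^{-2\sigma}=\infty$. The numbers $\nu$ have no finite point of accumulation. So Theorem \ref{A2} and integration by parts give, for each fixed $\nu$,
\[
\frac1X\int W(t/X)\zeta_2(s_0,s)\nu^{it}dt\longrightarrow c(\nu)\int W.
\]
Multiply by $c_N(\nu)$ with $N$ fixed, sum over $\nu$, and apply the Cauchy--Schwarz inequality. We obtain $\liminf_{X\to\infty}\|\zeta_2(s_0,s)\|^2\gg\mathcal C_N$, with a constant depending only on $W$. By \eqref{CN}, the limit in the theorem is infinite.
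\end{proof}

\end{document}
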